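\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{Optimal evasive sets from polynomials in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S\subset\F^d$ is \emph{$(k,c)$-subspace evasive} if it meets each $k$-dimensional affine subspace in at most $c$ points. Dvir and Lovett proved that for a suitable $c=c(d,k)$, such sets of the optimal size $\Omega(|\F|^{d-k})$ exist over every finite field $\F$, and Sudakov and Tomon reproved this by the random algebraic method. We give a half-page proof, which produces an explicit set with exactly $|\F|^{d-k}$ elements. It uses only two facts: more than $r$ vectors in an $r$-dimensional space are linearly dependent, and a nonzero polynomial in one variable has no more roots than its degree.
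\end{abstract}

\section{Introduction}

Let $\F$ be a field. We call $S\subset\F^d$ \emph{$(k,c)$-subspace evasive} if $|S\cap V|\le c$ for all affine subspaces $V\subset \F^d$ of dimension $k$. Such sets originate in the work of Pudl\'ak and R\"odl \cite{PR} on explicit Ramsey graphs. They were later applied to list-decoding by Guruswami \cite{G}, and to covering and incidence problems by Sudakov and Tomon \cite{ST}. For recent progress on the regime relevant to codes, where $d$ is large and $|S|\ge|\F|^{(1-\varepsilon)d}$, see \cite{BCC}.

\subsection{Evasive sets over large fields}

Suppose that $k$ and $d$ are fixed, while the finite field $\F$ is arbitrary. As $\F^d$ is a union of $|\F|^{d-k}$ parallel $k$-dimensional affine subspaces, no $(k,c)$-subspace evasive set has more than $c|\F|^{d-k}$ elements. Dvir and Lovett \cite{DL} showed that this order of magnitude is attained. Our goal is a simple proof of their result, in the following form.

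\begin{theorem}\label{thm:main}
Given integers $0\le k\le d$, there is a constant $c=c(d,k)$ such that, for each finite field $\F$, the space $\F^d$ contains a $(k,c)$-subspace evasive set with exactly $|\F|^{d-k}$ elements.
\end{theorem}

This is Theorem 3.1 of \cite{ST}, with $k$ and $d-k$ exchanged, and it implies Theorem 1.3 there. (We follow the numbering of the arXiv version.)

Several arguments for this theorem and its variants are known. Dvir and Lovett use $k$ equations $\sum_j A_{ij}x_j^{e_j}=0$, where all maximal minors of $A$ are nonzero. They put the subspace in echelon form, row reduce the equations accordingly, and substitute powers for the variables to equalize the degrees. A bound on the dimension of a quotient ring then shows that the intersection is finite, and B\'ezout's theorem gives $c=d^k$. The size of the set needs a separate argument. Dvir, Koll\'ar and Lovett \cite{DKL} analyze the same equations through Laurent series solutions, and extend the result to varieties. Over $\mathbb{C}$, Blagojevi\'c, Bukh and Karasev \cite{BBK} obtain analogous sets from generic polynomials, and also from sums of powers by way of Bernstein's theorem. The proof of Sudakov and Tomon, which they report was also found by Conlon, follows the random algebraic method of Bukh \cite{B}. It combines moment estimates with a consequence of the Lang--Weil bound. Finally, Lim, Nie and Zeng \cite{LNZ} use Chow varieties to get sets of size $\Omega(|\F|^{d-k})$ with $c=O_k(d^{1+1/2+\dots+1/k})$.

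Our proof never counts the solutions of a system in several variables. Instead, it determines a point of the intersection one coordinate at a time, each time as a root of a polynomial in one variable. The set is the graph of a map, so its size is evident. The subspace needs no normal form, and small fields need no separate treatment. The price is the value of $c$, which Theorem \ref{thm:main} leaves unspecified: we only get $\log c\le (k+1)^{O(d-k)}$, which is far weaker than the bounds of \cite{DL,LNZ}.

The ingredients are classical. One is the dimension count showing that $k+1$ polynomials in $k$ variables are algebraically dependent; a relation among $k+1$ coordinates also plays a key role in \cite{DKL}. The other is Kronecker's substitution $(t,t^N,t^{N^2},\dots)$. Combining the two, as we do in Lemma \ref{lem:curve}, is a known way to show that a curve is \emph{elusive} in the sense of Raz \cite{R}; see, e.g., \cite[Section 2]{Nar}. The repeated use of the substitution with growing exponents is modeled on Nagata's proof of Noether normalization \cite{Nag}, whose uniform nature is discussed in \cite[Section 11]{GVJZ}. What is new, to our knowledge, is the observation that the graph of a sum of Kronecker curves is evasive by this lemma alone.

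\subsection{Covering by subspaces}

Sudakov and Tomon derived the following statements about the grid $[n]^d=\{1,\dots,n\}^d$ from Theorem \ref{thm:main}. The last one answers a question of Brass, Moser and Pach \cite{BMP}, and matches the upper bound of Balko, Cibulka and Valtr \cite{BCV}.

\begin{theorem}[\cite{ST}]\label{thm:grid}
Let $1\le k<d$, let $c=c(d,k)$ be as in Theorem \ref{thm:main}, and let $n$ be a positive integer.
\begin{itemize}
\item[(i)] Some subset of $[n]^d$ of size at least $(n/2)^{d-k}$ has at most $c$ points in each $k$-dimensional affine subspace of $\R^d$.
\item[(ii)] Some subset of $[n]^d$ of size $\Omega_d(n^{d(d-k)/(d-1)})$ has at most $c$ points in each $k$-dimensional linear subspace of $\R^d$. Hence $\Omega_d(n^{d(d-k)/(d-1)})$ such subspaces are needed to cover $[n]^d$.
\end{itemize}
\end{theorem}

Section \ref{sect:construction} contains the entire proof of Theorem \ref{thm:main}. In Section \ref{sect:covering}, we recall the deduction of Theorem \ref{thm:grid}, so that it too has a self-contained elementary proof.

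\section{Constructing optimal evasive sets}\label{sect:construction}

In this section, we prove Theorem \ref{thm:main}. If $k=0$ we can take the whole space, and if $k=d$ a single point. So assume that $k$ and $m=d-k$ are positive. Define an increasing sequence of integers by
$$N_0=1,\qquad N_i=\big((k+1)N_{i-1}^k\big)^k+1\quad\text{for } i\in[m],$$
and for $\mathbf{t}=(t_1,\dots,t_m)$ and $j\in[k]$, put
$$f_j(\mathbf{t})=t_1^{N_1^j}+t_2^{N_2^j}+\dots+t_m^{N_m^j}.$$

\begin{theorem}\label{thm:explicit}
Over every field $\F$, the set
$$S=\big\{(\mathbf{t},f_1(\mathbf{t}),\dots,f_k(\mathbf{t})):\mathbf{t}\in\F^m\big\}\subset\F^d$$
is $(k,c)$-subspace evasive with $c=(N_1\cdots N_m)^{k+1}$.
\end{theorem}

If $\F$ is finite, then $|S|=|\F|^{d-k}$, so Theorem \ref{thm:main} follows. We need one lemma.

\begin{lemma}\label{lem:curve}
Let $D\ge 1$ and $N>((k+1)D)^k$ be integers, and let $g_0,\dots,g_k\in\F[x_1,\dots,x_k]$ have degree at most $D$. Then there are fewer than $N^{k+1}$ elements $t\in\F$ for which the system
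$$g_j(\mathbf{x})=t^{N^j}\qquad(j=0,\dots,k)$$
has a solution $\mathbf{x}\in\F^k$.
\end{lemma}

\begin{proof}
Write each integer $0\le e<N^{k+1}$ in base $N$ as $e=e_0+e_1N+\dots+e_kN^k$, and set $h_e=g_0^{e_0}\cdots g_k^{e_k}$. These $N^{k+1}$ polynomials in $k$ variables have degree less than $(k+1)DN$, so they lie in a space of dimension at most $((k+1)DN)^k<N^{k+1}$. Hence $\sum_e\lambda_eh_e=0$ for some $\lambda_e\in\F$, not all zero. If $\mathbf{x}$ solves the system for $t$, then $h_e(\mathbf{x})=t^e$ for all $e$. Therefore $t$ is a root of the nonzero polynomial $\sum_e\lambda_ez^e\in\F[z]$, whose degree is less than $N^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $V$ be a $k$-dimensional affine subspace. It is the image of a map $(a_1,\dots,a_m,b_1,\dots,b_k):\F^k\to\F^d$ whose coordinates are polynomials of degree at most $1$. Thus the point of $S$ given by $\mathbf{t}$ lies in $V$ if and only if some $\mathbf{x}\in\F^k$ satisfies
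\begin{equation}\label{eq:point}
a_s(\mathbf{x})=t_s\ \text{ for } s\in[m],\qquad b_j(\mathbf{x})=f_j(\mathbf{t})\ \text{ for } j\in[k].
\end{equation}
We count such vectors $\mathbf{t}$ by choosing their coordinates in the order $t_m,t_{m-1},\dots,t_1$. Suppose that $t_{i+1},\dots,t_m$ are already fixed, and define
$$g_0=a_i,\qquad g_j=b_j-\sum_{s<i}a_s^{N_s^j}-\sum_{s>i}t_s^{N_s^j}\quad\text{for } j\in[k].$$
The last sum is a constant, so these polynomials have degree at most $N_{i-1}^k$, and they do not depend on $t_1,\dots,t_i$. Moreover, (\ref{eq:point}) implies that $g_j(\mathbf{x})=t_i^{N_i^j}$ for $j=0,\dots,k$. By Lemma \ref{lem:curve} with $D=N_{i-1}^k$ and $N=N_i$, this leaves fewer than $N_i^{k+1}$ choices for $t_i$. Multiplying over $i\in[m]$ gives $|S\cap V|\le (N_1\cdots N_m)^{k+1}$.
\end{proof}

\section{Covering the grid}\label{sect:covering}

In this section, we prove Theorem \ref{thm:grid}. The reduction is that of Sudakov and Tomon \cite{ST}; only the last step, which moves the points into $[n]^d$, is done differently.

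\begin{proof}[Proof of Theorem \ref{thm:grid}]
For a prime $p$, let $S_p\subset\F_p^d$ be the set given by Theorem \ref{thm:main}. The rank of an integer matrix cannot increase modulo $p$. Hence the integer points of a $k$-dimensional linear (respectively, affine) subspace of $\R^d$ reduce into a $k$-dimensional linear (respectively, affine) subspace of $\F_p^d$.

(i) We may assume that $n\ge2$. By Bertrand's postulate, there is a prime $n/2<p\le n$. The points of $[p]^d$ that reduce to elements of $S_p$ form the required set.

(ii) For $n<6$ a single point suffices. Otherwise, let $Q=\lfloor(n/6)^{1/(d-1)}\rfloor$, and choose a prime $Q^d<p\le2Q^d$. Cut $[0,p)^d$ into $Q^d$ half-open cubes of side $p/Q\le n/3$. For each nonzero $\mathbf{x}\in S_p$, represent the $p$ multiples of $\mathbf{x}$ by points of $\{0,\dots,p-1\}^d$. Two of them fall in the same cube. Their difference $\mathbf{y}_{\mathbf{x}}$ is congruent to a nonzero multiple of $\mathbf{x}$, and $1\le\|\mathbf{y}_{\mathbf{x}}\|_\infty\le n/3$.

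By the first paragraph, a $k$-dimensional linear subspace of $\R^d$ contains $\mathbf{y}_{\mathbf{x}}$ for at most $c$ choices of $\mathbf{x}$. In particular, the set $Y$ of all vectors $\mathbf{y}_{\mathbf{x}}$ has size at least $(p^{d-k}-1)/c\ge Q^{d(d-k)}/c$. Pick $j\in[d]$ and $\sigma\in\{-1,1\}$ such that at least $|Y|/(2d)$ vectors $\mathbf{y}\in Y$ satisfy $\sigma\mathbf{y}(j)=\|\mathbf{y}\|_\infty$. The linear map
$$\mathbf{y}\mapsto\mathbf{y}+2\sigma\mathbf{y}(j)\cdot(1,\dots,1)$$
has determinant $1+2\sigma\ne0$, and it sends these vectors into $[n]^d$. Their images form a set of size $\Omega_d(n^{d(d-k)/(d-1)})$ with at most $c$ points in each $k$-dimensional linear subspace. Any covering of $[n]^d$ covers this set, which gives the final assertion.
\end{proof}

\end{document}
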